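\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{setup}[subsection]{Set-up}
\newtheorem*{claim*}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
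\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Uniform boundedness of trace fields]{Boundedness of trace fields of rank two local systems, uniformly in the level and the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider rank two local systems with cyclotomic determinant on curves over finite fields, with infinite monodromy around at least one cusp. We show that, once the genus is fixed, only finitely many number fields of a given degree occur as their trace fields. The characteristic $p$, the number of cusps, the ramification at the other cusps and the decomposition of $p$ in the trace field are all arbitrary. This contains the two strengthenings that Lam predicted for his boundedness theorems, and it removes their dependence on the number of cusps. The proof combines an Arakelov inequality, made independent of $p$ by the Cartier operator, with a count of sections on $\ell$-adic covers of the Zariski closure of a sequence of curves in the moduli space of abelian varieties.
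\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth, projective, geometrically connected curve $\bar C$ of genus $g$ over a finite field $\F_q$ of characteristic $p$, together with a non-empty reduced divisor $Z$. Put $C=\bar C-Z$. The geometric points of $Z$ are the \emph{cusps}, and $n$ is their number.

\begin{defn}
Let $\mathscr M(\bar C,Z)$ be the set of irreducible rank two $\Qlbar$-local systems $\LL$ on $C$, with $\ell\ne p$, such that $\det\LL\cong\Qlbar(-1)$ and the monodromy of $\LL$ is infinite around at least one cusp. Let $n(\LL)$ be the number of cusps around which the monodromy does not act by scalars. Thus $1\le n(\LL)\le n$.
\end{defn}

By Drinfeld's work, the Frobenius traces of such an $\LL$ generate a number field, its \emph{trace field}. We prove that these fields are bounded in terms of the genus and their degree alone.

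\begin{thm}\label{thm:main}
Fix $g$ and $d$. Let $\F_q$ run over all finite fields, $\bar C$ over all curves of genus $g$, $Z$ over all divisors as above, and $\LL$ over $\mathscr M(\bar C,Z)$. Then only finitely many fields of degree at most $d$ occur as the trace field of $\LL$.
\end{thm}

Lam \cite[Theorem 1.2]{Lam} fixes $p$ and $n$ in addition to $g$ and $d$, and assumes that the monodromy is infinite around every cusp. He proves finiteness for the trace fields that are unramified at $p$. In \cite[Theorem 1.4]{Lam} he lets $p$ vary and obtains finiteness for the trace fields that are completely split at $p$. He predicts that both conditions at $p$ are unnecessary. Theorem~\ref{thm:main} confirms both predictions. It also requires no bound on $n$, and no bound on the wild ramification.

The genus may even be allowed to grow, provided that it grows at most linearly with the number of singularities.

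\begin{thm}\label{thm:ratio}
Fix $c$ and $d$. Only finitely many fields of degree at most $d$ occur as trace fields of local systems $\LL\in\mathscr M(\bar C,Z)$ with $g\le c\cdot n(\LL)$, the finite field and the pair $(\bar C,Z)$ being arbitrary.
\end{thm}

Since $n(\LL)\ge1$, Theorem~\ref{thm:main} follows on taking $c=g$.

\begin{rmk}\label{rmk:examples}
The two remaining hypotheses cannot simply be deleted.

(1) Let $m\equiv1\pmod 3$ be a prime and let $p\nmid 3m$. The Atkin--Lehner isogeny of degree $m$ defines a free involution of the affine modular curve of level $\Gamma_0(m)\cap\Gamma(3)$. The Weil restriction of the universal elliptic curve to the quotient has endomorphism algebra $\Q(\sqrt m)$. This gives a local system with four cusps and trace field $\Q(\sqrt m)$, so some bound on the genus is needed. The trace field drops to $\Q$ on the double cover. Thus trace fields need not be stable under finite \'etale covers, contrary to \cite[Lemma 6.2]{Lam}, and we shall treat this phenomenon separately.

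(2) Reduce a fixed geometrically connected quaternion group cover of $\mathbb P^1_\Q$ modulo a large prime $p$, and twist its rank two local system by $\Qlbar(-1/2)$. The trace field is $\Q(\sqrt p)$. So a statement uniform in $p$ fails if no cusp has infinite monodromy.
\end{rmk}

Irreducibility, on the other hand, is harmless. A reducible $\LL$ satisfying the other conditions has semisimplification $\chi\oplus\chi^{-1}(-1)$ with $\chi$ of finite order, so its trace field is cyclotomic.

Our proof is not effective. It also leaves open the case of fixed $p$ and finite monodromy around all cusps, where $\LL$ is not known in general to come from abelian varieties.

\subsection{Context}
Lam's theorems were prompted by computations of Kontsevich and by the function field form of Maeda's conjecture. With $n$ unbounded, the closer analogue is Coleman's conjecture that abelian varieties of given dimension over a given number field have only finitely many endomorphism rings; see \cite{BFGR}. For instance, the case $g=0$ of Theorem~\ref{thm:main} says that the newforms of Drinfeld type for the groups $\Gamma_0(\mathfrak n)\subset\GL_2(\F_q[T])$, for all $q$ and $\mathfrak n$ together, have only finitely many Hecke fields of a given degree.

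Several statements of this kind, in which bad reduction is unrestricted, are known over function fields of characteristic zero. They include the theorems of Bakker and Tsimerman on the Frey--Mazur conjecture \cite{BT16} and on torsion in the presence of real multiplication \cite{BT18}, Li's work on compact Shimura surfaces \cite{Li}, and the uniform torsion bound of Looper and Yap \cite{LY}. Sajadi \cite{Sajadi} has proved a Frey--Mazur theorem for semistable elliptic curves in any fixed characteristic.

We borrow the following ideas. The use of Drinfeld's abelian varieties, of Frobenius untwisting and of Zarhin's trick comes from Snowden--Tsimerman \cite{SnT}, Xia \cite{Xia} and Krishnamoorthy--Yang--Zuo \cite{KYZ}. Lam \cite{Lam} argues by taking the Zariski closure of a sequence of counterexamples, in a space of maps of bounded degree. No such space is available once $n$ is unbounded. In its place we compare sections with boundary conditions on a high level cover, in the spirit of Mumford \cite{Mumford}, and we count fixed points of inertia in an $\ell$-adic tower, as Cadoret and Tamagawa \cite{CT} do over a curve. Our discussion of inner twists follows Ribet \cite{Ribet80}.

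\subsection{Sketch of proof of Theorem~\ref{thm:ratio}}
Suppose that there are infinitely many trace fields $F_i$. Drinfeld's theorem gives abelian varieties with real multiplication by $F_i$. After an isogeny their Kodaira--Spencer maps are generically invertible. The reason is that the Cartier operator permutes the components of this map above a prime of $F_i$, so that they vanish together or not at all. We obtain curves $S_i$ in a fixed moduli space of abelian varieties. Their degrees may be unbounded, but they are at most a constant times the amount of ramification.

Let $Y$ be the Zariski closure of the $S_i$ and let $\Gamma$ be its $\ell$-adic monodromy group. The main step shows that $\Gamma$ normalizes the monodromy Lie algebra of $S_i$ for large $i$. If not, the curves lift to covers of $Y$ in which the local monodromy has a very small proportion of fixed points. The ramification points of the lifted curves then lie on a divisor of very small relative degree. Some section vanishes to high order on this divisor. It must vanish on all the curves, which contradicts their density. Tate's isogeny theorem, applied at the generic point of $Y$, then bounds the endomorphisms.

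\subsection{Notation}
We write $k=\overline{\F}_p$ and $\End^0=\End\otimes\Q$. The rational $\ell$-adic Tate module of an abelian variety $A$ is $V(A)$. For sequences of real numbers, $a_i\ll b_i$ means that $a_i\le Mb_i$ for some constant $M>0$ and all large $i$. A sequence of points of an integral scheme is \emph{generic} if each proper closed subset contains only finitely many of its terms.

\section{Drinfeld's abelian varieties and inner twists}

Let $\LL\in\mathscr M(\bar C,Z)$ have trace field $F$ of degree $d$, and put $K=\F_q(C)$. The field $F$ is totally real, because $\LL$ is pure of weight one and $\LL^\vee\cong\LL(1)$. We use two deep results.

\begin{thm}[Drinfeld; see {\cite[Theorem 2.2]{KYZ}}]
There is an abelian scheme $A$ over $C$, of relative dimension $d$, such that $\End^0_K(A)=F$ and $\LL$ is a direct summand of its first $\ell$-adic cohomology.
\end{thm}

\begin{thm}[Tate, Zarhin, Mori, Faltings; see {\cite[XII]{MB}, \cite[VI]{FW}}]\label{thm:tate}
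Let $B$ be an abelian variety over a finitely generated field of characteristic different from $\ell$. Then $V(B)$ is a semisimple Galois module, and its commutant is $\End(B)\otimes\Q_\ell$.
\end{thm}

From now on $\ell$ may be any prime different from $p$. Recall that if a number field $F$ acts on an abelian variety up to isogeny, then the rational Tate module is free over $F\otimes\Q_\ell$ \cite[Theorem 2.1.1]{Ribet76}.

At a cusp with infinite monodromy, $A$ does not have potentially good reduction. At any such place the rational cocharacter group of the toric part is a non-zero $F$-vector space. It is therefore a line over $F$, and the reduction is potentially totally degenerate.

\begin{lem}\label{lem:twists}
Let $F_0$ be the centre of $\End^0(A_{\bar K})$. Let $K'/K$ be the field of definition of the endomorphisms of $A_{\bar K}$, and put $\Theta=\Gal(K'/K)$.
\begin{enumerate}
\item $F_0$ is a subfield of $F$, and $\End^0(A_{\bar K})\cong M_r(F_0)$ with $r=[F:F_0]$.
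\item Each $\theta\in\Theta$ acts on $\End^0(A_{\bar K})$ as conjugation by some $u_\theta\in F^\times$ with $u_\theta^2\in F_0$. The $u_\theta$ generate $F$ over $F_0$.
\item $A$ is isogenous to $\Res_{K'/K}A_0$ for an abelian variety $A_0/K'$ of dimension $[F_0:\Q]$ with $\End(A_{0,\bar K})=\End_{K'}(A_0)=\OO_{F_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
The semisimple algebra $\End^0(A_{\bar K})$ acts faithfully on the rational cocharacter group $X$ at a totally degenerate place. Its commutant lies in $\End_F(X)=F$, so it is a subfield $F_0$ of $F$. Hence $\End^0(A_{\bar K})=\End_{F_0}(X)$, which proves (1).

The group $\Theta$ acts faithfully on this algebra, with fixed ring $F$. By the Skolem--Noether theorem $\theta$ is conjugation by an element $u_\theta$. This element commutes with $F$, so it lies in $F$. Some power of $u_\theta$ lies in $F_0$, so its conjugates over $F_0$ differ from it by roots of unity. They are real, and therefore $u_\theta^2\in F_0$. The centralizer of the field $F_0(u_\theta:\theta\in\Theta)$ is $F$, so this field equals $F$. This proves (2). Kummer theory also gives $|\Theta|=r$.

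By (1), $A_{K'}$ is isogenous to $A_0^r$ with $\End^0(A_{0,\bar K})=F_0$, and after an isogeny $\OO_{F_0}$ acts on $A_0$. There is a non-zero homomorphism $A\to\Res_{K'/K}A_0$. It is an isogeny, because $A$ is simple and both sides have dimension $d$.
\end{proof}

\begin{lem}\label{lem:lie}
Let $V_1,\dots,V_s$ be two-dimensional vector spaces over a field of characteristic zero. Let $\hh\subset\prod\mathfrak{sl}(V_a)$ be a Lie subalgebra that surjects onto each factor. Then $\hh$ is semisimple, and the following hold.
\begin{enumerate}
\item If $x\in\prod\mathfrak{gl}(V_a)$ normalizes $\hh$ and has the same trace on every $V_a$, then $x$ is the sum of a scalar and an element of $\hh$.
\item If $w\in\prod\GL(V_a)$ normalizes $\hh$ and is a scalar on none of the $V_a$, then $(1-\Ad w)\hh$ generates $\hh$ as an ideal.
\end{enumerate}
\end{lem}

\begin{proof}
The radical of $\hh$ maps to zero in each factor, so it vanishes. In (1), the derivation $[x,\,\cdot\,]$ of $\hh$ is inner, so $x-\xi$ commutes with $\hh$ for some $\xi\in\hh$. Then $x-\xi$ is a scalar on each $V_a$, and the traces show that these scalars agree. In (2), the ideal in question surjects onto each factor. The complementary ideal commutes with it, and so maps to zero in each factor.
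\end{proof}

Write $V(A)\otimes\Qlbar=\bigoplus_\tau V_\tau$, where $\tau$ runs over the embeddings $F\to\Qlbar$. Let $\hh$ be the Lie algebra of the image of $\Gal(K^{\rm sep}/kK)$ in $\GL(V(A))$.

\begin{lem}\label{lem:monodromy}
The Lie algebra $\hh\otimes\Qlbar$ lies in $\prod\mathfrak{sl}(V_\tau)$ and surjects onto each factor. Moreover $\End_\hh V(A)=\End^0(A_{\bar K})\otimes\Q_\ell$.
\end{lem}

\begin{proof}
The Rosati involution is trivial on the totally real field $F$, so every $\det V_\tau$ is the cyclotomic character. Semisimplicity passes from the Galois group to its normal subgroup $\Gal(K^{\rm sep}/kK)$, and then to $\hh$. The monodromy operator at a totally degenerate place is an $F$-linear nilpotent element of $\hh$ of rank $d$, so it is non-zero on every $V_\tau$. A subalgebra of $\mathfrak{sl}_2$ that acts semisimply and contains a non-zero nilpotent element is $\mathfrak{sl}_2$. This proves the first statement.

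By Lemma~\ref{lem:lie}(1), the Lie algebra of the image of $\Gal(K^{\rm sep}/K)$ lies in $\Q_\ell+\hh$. It therefore has the same commutant as $\hh$. Now apply Theorem~\ref{thm:tate} to the finite extensions of $K$.
\end{proof}

\section{Frobenius untwisting}

We use the uniformization of totally degenerate abelian varieties from \cite[Chapter III]{FC}. Such a variety over $k((t))$ is a quotient $T/P$, where $T$ is a torus with cocharacter group $X_*$ and $P\subset T(k((t)))$ is a lattice. The valuation embeds $P$ in $X_*$ with finite index. By \cite[III.9]{FC}, the Kodaira--Spencer map is the map
\[
P\otimes k((t))\longrightarrow X_*\otimes k((t))\,dt
\]
given by the logarithmic derivative of the periods.

\begin{prop}\label{prop:untwist}
In Lemma~\ref{lem:twists}(3), one can choose $A_0$ so that its Kodaira--Spencer map over $K'$ is an isomorphism.
\end{prop}

\begin{proof}
Put $\OO=\OO_{F_0}$. Fix a finite separable extension $k((t))$ of a completion of $kK'$ over which $A_0$ is totally degenerate, and write $A_0=T/P$ over this field. Among the abelian varieties $K'$-isogenous to $A_0$ with endomorphism ring $\OO$, choose one for which $[X_*:P]$ is minimal.

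The $\OO$-modules $P$ and $X_*$ are invertible. Put $J=\Hom_\OO(P,X_*)$ and $U=k((t))^\times$. The inclusion $P\to X_*\otimes_\Z U$ is an element $\mathbf q\in J\otimes_\Z U$, and the Kodaira--Spencer map is $\dlog\mathbf q$. It is a map between free $\OO\otimes k((t))$-modules of rank one. So it is an isomorphism unless it vanishes after specialization along some ring homomorphism $\tau\colon\OO\to k$.

Suppose that it vanishes for $\tau$, and let $\pp=\ker\tau$. Choose a generator $\epsilon$ of $J/\pp J$ and an $\F_p$-basis $a_1,\dots,a_f$ of $\OO/\pp$. Write
\[
\mathbf q\equiv\sum_i a_i\epsilon\otimes q_i\pmod{\pp},\qquad q_i\in U.
\]
Our assumption is that $\sum_i\tau(a_i)\dlog q_i=0$. The Cartier operator is $p^{-1}$-linear and fixes logarithmic differentials. Hence
\[
\sum_i\tau(a_i)^{p^{-j}}\dlog q_i=0\qquad(0\le j<f).
\]
The matrix of this system is invertible, because the embeddings of $\OO/\pp$ in $k$ are linearly independent. So every $\dlog q_i$ vanishes, and every $q_i$ is a $p$-th power. It follows that $\mathbf q\in\pp\cdot(J\otimes U)$.

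Since $\pp J=\Hom_\OO(\pp^{-1}P,X_*)$, the map $P\to T(k((t)))$ extends $\OO$-linearly to $\pp^{-1}P$. The extension is injective, as one sees by taking valuations. The group scheme $T[\pp]$ is infinitesimal, so $\pp^{-1}P/P$ accounts for all the geometric points of $A_0[\pp]$. These points are thus rational over $k((t))$, which is separable over $K'$. They form an \'etale $\OO$-stable subgroup of $A_0$ defined over $K'$. The quotient by this subgroup is uniformized as $T/\pp^{-1}P$, contradicting the minimality of $[X_*:P]$.
\end{proof}

\begin{setup}\label{setup}
Fix $A_0$ as in Proposition~\ref{prop:untwist}, with a polarization $\lambda_0$ of minimal degree $\delta$. By Zarhin's trick \cite[IX.1]{MB}, the variety $B_0=(A_0\times A_0^\vee)^4$ has a principal polarization that pulls back to $\lambda_0^8$ under an isogeny $A_0^8\to B_0$ of degree $\delta^4$. Put
\[
B=\Res_{K'/K}B_0 .
\]
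This is a principally polarized abelian variety of dimension $N=8d$ over $K$. It is isogenous to $A^8$, and $B_{\bar K}=\prod_{\theta}B^\theta_{0,\bar K}$. Its Kodaira--Spencer map is an isomorphism, since this property is preserved by duals, products, Galois conjugation and separable base change.
\end{setup}

\begin{lem}\label{lem:rosati}
The subalgebra $\prod_\theta\End^0(B^\theta_{0,\bar K})$ of $\End^0(B_{\bar K})$ is spanned by endomorphisms $x$ whose Rosati norm $\Tr(xx^\dagger)$ is bounded in terms of $F_0$ alone.
\end{lem}

\begin{proof}
Let $X^*$ be the character group of the torus $T$ uniformizing $A_0$, and let $\varphi\colon P\to X^*$ be induced by some polarization $\lambda$. Take a totally positive $a\in F_0$ with $a\varphi(P)\subset X^*$. The symmetric quasi-isogeny $a\lambda$ induces $a\varphi$ on both the period lattices and the character lattices. It is therefore a polarization, of degree $[X^*:a\varphi(P)]^2$. The narrow class group of $F_0$ is finite, so $\delta$ is bounded in terms of $F_0$. Finally, $\End(B_0)$ contains $\delta^4M_8(\OO_{F_0})$, on which the Rosati involution is transposition. The same holds for each $B_0^\theta$.
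\end{proof}

\section{Marked curves in the moduli space}

Fix an odd prime $\ell$. Let $\A$ be the moduli scheme over $\Z[1/\ell,\zeta_\ell]$ of principally polarized abelian varieties of dimension $N$ with symplectic level $\ell$ structure. Let $\A^*$ be its minimal compactification and $\omega$ the Hodge line bundle, which is ample on $\A^*$ \cite[V.2]{FC}. Abelian varieties with level $\ell$ structure are semistable, and their $\ell$-adic monodromy groups are pro-$\ell$.

For $\sigma\in\Sp_{2N}(\F_\ell)$, let $Z_\sigma\subset\A$ be the fixed subscheme of $\sigma$. Over $Z_\sigma$ the universal polarized abelian scheme has a unique automorphism that induces $\sigma$ on the $\ell$-torsion.

\begin{defn}\label{defn:marked}
A \emph{marked curve} consists of
\begin{itemize}
\item a smooth, projective, connected curve $S$ over $\overline\F_p$, for some $p\neq\ell$;
\item a non-constant morphism $f\colon S\to\A^*$ sending the generic point into $\A$;
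\item a non-empty finite set of \emph{marked points} $v\in S$, with integer weights $\mu_v\ge1$.
\end{itemize}
Let $V$ be the rational Tate module of the generic fibre, and $\hh$ the Lie algebra of its monodromy group. We require that $\hh$ be non-zero and semisimple, and that each marked point be of one of two kinds.
\begin{enumerate}
\item[(a)] $f(v)\notin\A$ and $\mu_v=1$. In this case let $w_v\in\GL(V)$ be a topological generator of the image of inertia at $v$. It is unipotent.
\item[(b)] $f$ maps $\Spec(\OO_{S,v}/\mathfrak m_v^{\mu_v})$ into a specified $Z_\sigma$. In this case let $w_v\in\GL(V)$ be given by the corresponding automorphism of the fibre at $v$.
\end{enumerate}
In both cases we require that $w_v$ normalize $\hh$, and that $(1-\Ad w_v)\hh$ generate $\hh$ as an ideal. The \emph{height} of the marked curve is $h=\deg f^*\omega>0$, and its \emph{ratio} is $h/\sum_v\mu_v$.
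\end{defn}

A finite cover of $S$, separable or not, becomes a marked curve if we mark one point above each $v$ and give it the weight $\mu_v$. In case (a) this replaces $w_v$ by a non-trivial power, which does not change $(1-\Ad w_v)\hh=[\log w_v,\hh]$. The Lie algebra $\hh$ is unchanged, and the ratio is multiplied by the degree of the cover.

\begin{prop}\label{prop:marked}
Suppose that $p\ne\ell$ and $g\le c\cdot n(\LL)$, and let $B$ be as in Set-up~\ref{setup}. There is a finite separable cover $S\to\bar C_k$ carrying the structure of a marked curve, whose generic fibre is a quadratic twist of $B_{k(S)}$ and whose ratio is bounded in terms of $c$, $d$ and $\ell$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the image of $\Gal(K^{\rm sep}/kK)$ in $\Aut(B[\ell])/\{\pm1\}$, and let $S\to\bar C_k$ be the corresponding Galois cover. The order of $\Lambda$ is bounded in terms of $d$ and $\ell$. Over $k(S)$, the Galois group acts on $B[\ell]$ through a character with values in $\{\pm1\}$. The twist $B'$ of $B$ by this character has constant $\ell$-torsion. A choice of level structure gives $f\colon S\to\A^*$. The set $\Sigma$ of points of bad reduction is non-empty, so $f$ is non-constant. By Lemmas~\ref{lem:lie} and~\ref{lem:monodromy}, $\hh$ is non-zero and semisimple.

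Let $\mathcal E$ be the Hodge vector bundle of the N\'eron model of $B'$. The Kodaira--Spencer map extends to a map $\mathcal E\to\mathcal E^\vee\otimes\Omega_S^1(\Sigma)$ \cite[III.9]{FC}, which is generically an isomorphism. Taking determinants, we get
\begin{equation}\label{eq:arakelov}
2h\le N\bigl(2g(S)-2+|\Sigma|\bigr).
\end{equation}

We mark the points of $\Sigma$ with weight one. For $v\in\Sigma$, the element $w_v$ is a non-trivial unipotent on every $V_\tau$, so Lemma~\ref{lem:lie}(2) gives the required condition. The inertia group of $kK$ at the place below $v$ acts $F$-linearly, through a finite group, on the rational cocharacter group of $A$. It therefore acts there by $\pm1$, and it acts on $V(A)$ by unipotent elements up to sign. So the inertia group $\Lambda_v$ is an $\ell$-group, and the exponent of the different at $v$ is less than $|\Lambda|$.

We also mark each $v\notin\Sigma$ with $\Lambda_v\ne1$. For $s\in\Lambda_v-\{1\}$, let $i_v(s)$ be the largest $i$ such that $s$ acts trivially on $\OO_{S,v}/\mathfrak m_v^i$. Choose $s$ with $i_v(s)$ maximal and put $\mu_v=i_v(s)$. The exponent of the different at $v$ is $\sum_{s'\ne1}i_v(s')\le|\Lambda|\mu_v$.

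Lift $s$ to an element $\tilde s$ of the absolute inertia group, and let $\sigma\ne\pm1$ be its action on $B[\ell]$. The map $f$ is equivariant for $\Lambda$, which acts on $\A$ by changing the level structure. Hence $f$ sends $\Spec(\OO_{S,v}/\mathfrak m_v^{\mu_v})$ into $Z_\sigma$. By \cite[\S2]{ST}, $\tilde s$ acts on $V(B)$ through an automorphism $u$ of the polarized fibre at $v$, and $u$ commutes with $F$. By uniqueness, $w_v$ is the action of $\tilde s$. In particular it normalizes $\hh$.

Suppose that $w_v$ is a scalar on some $V_\tau$. This scalar is $\pm1$, since the determinant is trivial. The rational Tate module of $\ker(u\mp1)^0$ is free over $F\otimes\Q_\ell$ and has full rank at $\tau$, so $u=\pm1$. This contradicts $\sigma\neq\pm1$. So Lemma~\ref{lem:lie}(2) applies again, and we have a marked curve.

The Riemann--Hurwitz formula now gives
\[
2g(S)-2+|\Sigma|\le|\Lambda|\Bigl(2g+\sum_v\mu_v\Bigr).
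\]
If a cusp lies below no marked point, then locally at that cusp $B$ is a quadratic twist of a variety with good reduction. The monodromy of $\LL$ there is scalar. Hence $g\le c\cdot n(\LL)\le c\sum_v\mu_v$. Together with \eqref{eq:arakelov}, this bounds the ratio.
\end{proof}

\section{Normality of monodromy}

The following count replaces the boundedness of a space of maps.

\begin{lem}\label{lem:sections}
Let $X$ be a smooth, projective, integral variety of dimension $e\geq1$ over a field, and let $E\subset X$ be a prime divisor. Let $\HH$ be an ample line bundle such that $\HH$ and $\HH(E)$ each have a section not vanishing identically on $E$. For each integer $t\ge1$ there is an $\varepsilon>0$ with the following property.

Let $\pi\colon X'\to X$ be finite and surjective, with $X'$ normal and integral. Suppose that $\pi^*E=E'+E''$, where $E'$ and $E''$ are disjoint effective Cartier divisors, and that $\pi_*E'=\rho E$ with $\rho\le\varepsilon\deg\pi$. Then $\pi^*\HH^m(-tmE')$ has a non-zero section for all large $m$.
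\end{lem}

\begin{proof}
Filter $\pi^*\HH^m$ by the order of vanishing along $E'$. Since $E'$ and $E''$ are disjoint, the first $tm$ graded pieces are the restrictions to $E'$ of $\pi^*(\HH^m(-uE))$ for $0\le u<tm$. The scheme $E'$ has no embedded points, because $X'$ is normal, and each of its components dominates $E$. Multiplication by the two given sections therefore embeds each piece in $\pi^*\HH^{(1+t)m}|_{E'}$.

By asymptotic Riemann--Roch, vanishing along $tmE'$ imposes at most
\[
\rho\,t(1+t)^{e-1}(\HH^{e-1}\cdot E)\frac{m^e}{(e-1)!}+O(m^{e-1})
\]
linear conditions. The space $H^0(X',\pi^*\HH^m)$ has dimension $(\deg\pi)(\HH^e)\,m^e/e!+O(m^{e-1})$. So it suffices to take
\[
\varepsilon<\frac{(\HH^e)}{e\,t(1+t)^{e-1}(\HH^{e-1}\cdot E)}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:normal}
Let $(S_i,f_i)$ be a sequence of marked curves in $\A^*$ with bounded ratio, in possibly varying characteristics. Pass to a suitable subsequence and replace the $S_i$ by suitable finite covers. Then there are a regular integral scheme $Y$ of finite type over $\Z$, a morphism $Y\to\A$, and lifts to $Y$ of the generic points of the $S_i$, such that:
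\begin{enumerate}
\item these lifts form a generic sequence in $Y$;
\item the $\ell$-adic monodromy group $\Gamma$ of $Y$ has connected Zariski closure $\G$;
\item $\Gamma$ normalizes the monodromy Lie algebra $\hh_i$ of $S_i$, for every $i$.
\end{enumerate}
\end{thm}

Here $\Gamma$ is the image of the fundamental group of the scheme $Y$ in the automorphism group of the Tate module $T_\ell$ at a base point, and we put $V=T_\ell\otimes\Q$. We choose a path from the base point to the geometric generic point of each $S_i$. The monodromy group $H_i$ of $S_i$ then becomes a subgroup of $\Gamma$.

\begin{proof}
We pass to subsequences without further comment. Let $h_i$ be the height of $S_i$.

\smallskip
\emph{Step 1: the limit of the curves.}
Let $\eta_i\in\A$ be the image of the generic point of $S_i$. Choose a closed subset $Y_0\subset\A$ that is minimal among those containing $\eta_i$ for infinitely many $i$. It is irreducible, we give it the reduced structure, and we may assume that $(\eta_i)$ is a generic sequence in it.

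If $Y_0$ has characteristic $p$, put $\mathcal T=\Spec\F_p$. Otherwise let $\mathcal T$ be a dense open subscheme of $\Spec\Z[1/\ell]$. In the second case we may shrink $\mathcal T$ whenever we wish, since each shrinking discards only finitely many $i$.

Start from the closure of $Y_0$ in $\A^*$. For every $\sigma$ with $Y_0\not\subset Z_\sigma$, blow up the closure of the subscheme $Z_\sigma\cap Y_0$. Normalize in a finite extension of the function field over which the monodromy group has connected Zariski closure. This property persists in further finite extensions. Finally, apply de Jong's theorem \cite[Theorem 4.1]{dJ} to the generic fibre over $\mathcal T$, and spread out.

We obtain an integral scheme $\bar Y$, smooth and projective over $\mathcal T$, which is generically finite over $Y_0$. It carries a relative strict normal crossings divisor $D$ with the following properties. If $Y\subset\bar Y$ is the preimage of $\A$, then $\bar Y-Y\subset D$. Each $Z_\sigma$ not containing $Y_0$ pulls back to an effective Cartier divisor on $Y$ supported in $D$.

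After covers of bounded degree, the $S_i$ map to $\bar Y$ and their generic points form a generic sequence. Their ratios remain bounded, and (1) and (2) hold.

The line bundle $\omega$ is big on the generic fibre of $\bar Y$ over $\mathcal T$. So for any line bundle $\HH$ on $\bar Y$, some $\omega^a\otimes\HH^{-1}$ has a non-zero section, after shrinking $\mathcal T$. This section does not vanish identically on $S_i$ for large $i$. Hence
\begin{equation}\label{eq:degree}
\deg\HH|_{S_i}\ll h_i .
\end{equation}
The same argument applies after any of the blow-ups below. For a divisor $E$ we write $(E\cdot S_i)_v$ for the multiplicity at $v$ of its pullback to $S_i$.

\smallskip
\emph{Step 2: concentrating the marked points on one divisor.}
We may assume that the marked points of one of the two kinds have total weight $\gg h_i$. We shall find an irreducible component $E$ of $D$, an element $w\in\GL(T_\ell)$, and sets $P_i$ of marked points mapping to $E$, with three properties.
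\begin{enumerate}
\item[(i)] $\sum_{v\in P_i}(E\cdot S_i)_v\gg h_i$.
\item[(ii)] The decomposition group of $E$ normalizes the closed subgroup $\langle w\rangle$ generated by $w$.
\item[(iii)] For $v\in P_i$, specialization from the generic point of $E$ to the image of $v$ identifies $\langle w\rangle$ with $\langle w_v\rangle$. In particular these groups are conjugate under $\Gamma$.
\end{enumerate}

Suppose first that the points are of kind (b). No $Z_\sigma$ that occurs can contain $Y_0$. Otherwise the automorphism at $v$ would extend over the generic point of $S_i$, and $w_v$ would centralize $\hh_i\ne0$. So $Z_\sigma$ pulls back to a fixed combination of components of $D$, and $\mu_v$ is at most the multiplicity of this combination at $v$.

By the pigeonhole principle we obtain a single $\sigma$, a component $E$ with $E\cap Y$ non-empty and mapping into $Z_\sigma$, and sets $P_i$ of points attached to $\sigma$ that satisfy (i). Let $w$ be the action of the automorphism of the abelian scheme over $E\cap Y$ that corresponds to $\sigma$. This is an automorphism of the local system on the connected scheme $E\cap Y$, so (ii) and (iii) hold.

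Now suppose that the points are of kind (a). They all map to $D$. There are $\gg h_i$ of them, while $\deg\OO(D)|_{S_i}\ll h_i$ by \eqref{eq:degree}. So $(D\cdot S_i)_v$ is bounded on a set $P_i$ of $\gg h_i$ marked points. Shrinking the $P_i$ by a bounded factor, we may assume that the multiplicity of each component of $D$ at $v\in P_i$ is independent of $v$ and $i$.

If two components pass through these points, blow up their intersection and replace $D$ by its reduced preimage. This strictly lowers $(D\cdot S_i)_v$ for every $v\in P_i$. After finitely many repetitions, the points of $P_i$ lie on exactly one component $E$, with a fixed multiplicity $a$. Then (i) holds.

The group $\Gamma$ is pro-$\ell$, so the local system is tamely ramified along $D$. Let $w$ be the $a$-th power of a topological generator of the image of the inertia group of $E$. The decomposition group acts on tame inertia through the cyclotomic character, which gives (ii). Abhyankar's lemma \cite[XIII.5]{SGA1} gives (iii).

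\smallskip
\emph{Step 3: invariant vectors.}
Let $W=\End(\End T_\ell)$. Let $W_0\subset W$ be the submodule of vectors fixed by all the $\Gamma$-conjugates of $w$. It is saturated and stable under $\Gamma$.

\begin{claim*}
For all large $i$, every vector of $W\otimes\Q$ that is fixed by $H_i$ and by all the $w_v$ with $v\in P_i$ lies in $W_0\otimes\Q$.
\end{claim*}

Suppose that this fails for infinitely many $i$. Rescale the offending vectors so that their classes $\beta_i$ are primitive elements of $W/W_0$. By compactness we may assume that the $\beta_i$ converge to some $\beta\ne0$. For every $\Gamma$-conjugate $w'$ of an element of $\langle w\rangle$, the map $w'-1\colon W/W_0\to W$ is well defined. Each $\beta_i$ is fixed by $H_i$ and is killed by $w_v-1$ for $v\in P_i$.

Let $\Omega_j$ be the $\Gamma$-orbit of $\beta$ in $(W/W_0)/\ell^j$. Let $\Omega_j'\subset\Omega_j$ be the set of elements killed by $w-1$ modulo $\ell^j$. It depends only on $\langle w\rangle$. The proportion $|\Omega_j'|/|\Omega_j|$ is the Haar measure of the set of $\gamma\in\Gamma$ with $(w-1)\gamma\beta\in\ell^jW$. As $j\to\infty$ it tends to the measure of
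\[
\{\gamma\in\Gamma:(w-1)\gamma\beta=0\}.
\]
This measure is zero. Indeed, an analytic function on the $\ell$-adic Lie group $\Gamma$ that vanishes on a set of positive measure vanishes on a non-empty open set. Such an open set is Zariski dense in the connected group $\G$. So positive measure would give $(w-1)\gamma\beta=0$ for all $\gamma\in\Gamma$, that is, $\beta=0$ in $W/W_0$.

Choose a line bundle $\HH$ on $\bar Y$ that satisfies the hypotheses of Lemma~\ref{lem:sections} on the generic fibre over $\mathcal T$. By \eqref{eq:degree} and (i), there is an integer $t$ such that
\begin{equation}\label{eq:t}
\deg\HH|_{S_i}<t\sum_{v\in P_i}(E\cdot S_i)_v
\end{equation}
for all large $i$. Take $\varepsilon$ from the lemma, and fix $j$ with $|\Omega_j'|\le\varepsilon|\Omega_j|$.

The transitive $\Gamma$-set $\Omega_j$ defines a connected finite \'etale cover of $Y$. Let $\pi\colon\bar Y'\to\bar Y$ be the normalization of $\bar Y$ in it. By Abhyankar's lemma, over a strict henselization of $\bar Y$ each piece of $\bar Y'$ is a quotient of the cover obtained by extracting roots of the local equations of $D$. In such a piece the preimage of $E$ is irreducible. So the irreducible components of $\pi^{-1}(E)$ are pairwise disjoint.

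These components correspond to the orbits on $\Omega_j$ of the decomposition group of $E$. By (ii), $\Omega_j'$ is a union of such orbits. It therefore defines a decomposition $\pi^*E=E'+E''$ into disjoint Cartier divisors, with $\pi_*E'=|\Omega_j'|\,E$. Lemma~\ref{lem:sections} provides a non-zero section of $\pi^*\HH^m(-tmE')$ for some $m\geq 1$, after shrinking $\mathcal T$.

For large $i$ we have $\beta_i\equiv\beta\pmod{\ell^j}$. So $\beta_i$ defines a point of $\Omega_j$ fixed by $H_i$, and hence a lift $S_i\to\bar Y'$. Let $v\in P_i$. The geometric points of $\bar Y'$ above the image of $v$ correspond to the orbits on $\Omega_j$ of the inertia group of $E$, which acts trivially in case (b). The lift sends $v$ to the orbit of $\beta_i$. Since $(w_v-1)\beta_i=0$, property (iii) shows that this point lies on $E'$. Hence
\[
(E'\cdot S_i)_v=(E\cdot S_i)_v\qquad(v\in P_i).
\]
By \eqref{eq:t}, the line bundle $\pi^*\HH^m(-tmE')$ has negative degree on $S_i$. Our section therefore vanishes on $S_i$ for all large $i$. But $\bar Y'$ is integral and finite over $\bar Y$, so the lifted generic points form a generic sequence in $\bar Y'$. This contradiction proves the claim.

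\smallskip
\emph{Step 4: conclusion.}
The trace form of $\End V$ is non-degenerate on the semisimple Lie algebra $\hh_i$. The orthogonal projection of $\End V$ onto $\hh_i$ is a vector of $W\otimes\Q$. It is fixed by every element of $\GL(V)$ that normalizes $\hh_i$, in particular by $H_i$ and by the $w_v$. By the claim, for large $i$ all the $\Gamma$-conjugates of $w$ normalize $\hh_i$.

Let $\G^+$ be the Zariski closure of the group generated by these conjugates, and put $\mathfrak g^+=\Lie\G^+$. Then $\G^+$ normalizes $\hh_i$, is normalized by $\Gamma$, and contains $w_v$ for $v\in P_i$. It thus contains $xw_vx^{-1}w_v^{-1}$ for all $x\in H_i$. Differentiating in $x$, we find that $(1-\Ad w_v)\hh_i\subset\mathfrak g^+$. The intersection $\hh_i\cap\mathfrak g^+$ is an ideal of $\hh_i$, so Definition~\ref{defn:marked} gives $\hh_i\subset\mathfrak g^+$. Therefore $\hh_i$ is an ideal of $\mathfrak g^+$.

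For $\xi\in\Lie\G$ we now have
\[
[\xi,\hh_i]=[\xi,[\hh_i,\hh_i]]\subset[[\xi,\hh_i],\hh_i]\subset[\mathfrak g^+,\hh_i]\subset\hh_i .
\]
Since $\G$ is connected, it normalizes $\hh_i$.
\end{proof}

\section{Proofs of main results}

It remains to prove Theorem~\ref{thm:ratio}, which implies Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Suppose that there are local systems $\LL_i$, on curves of genus $g_i\le c\cdot n(\LL_i)$ in characteristic $p_i$, whose trace fields $F_i$ are pairwise non-isomorphic and of bounded degree. We may assume that the $F_i$ all have the same degree $d$, and that one prime $\ell\in\{3,5\}$ differs from all the $p_i$.

Let $F_{0,i}$, $A_{0,i}$ and $B_i$ be attached to $\LL_i$ as in Set-up~\ref{setup}. Let $R_i$ be the ring of geometric endomorphisms of $B_i$. By Lemma~\ref{lem:twists}, $R_i\otimes\Q$ is a matrix algebra over $F_{0,i}$.

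Proposition~\ref{prop:marked} gives a sequence of marked curves with bounded ratio, and we apply Theorem~\ref{thm:normal} to it. Quadratic twists and finite covers change neither $R_i$ nor $\hh_i$. Let $R$ be the endomorphism ring of the abelian scheme over $Y$. Since $Y$ is normal, $R$ is also the endomorphism ring of the generic fibre. Since $\G$ is connected, it contains all the geometric endomorphisms of that fibre. Restriction gives inclusions $R\subset R_i$, compatible with the actions on $V$. By Theorem~\ref{thm:tate} and Lemma~\ref{lem:monodromy},
\begin{equation}\label{eq:commutants}
R\otimes\Q_\ell=\End_\G V,\qquad R_i\otimes\Q_\ell=\End_{\hh_i}V .
\end{equation}

\emph{The centres are bounded.}
The group $\G$ normalizes $\hh_i$, so it acts on $R_i\otimes\Q_\ell$ and on the centre $F_{0,i}\otimes\Q_\ell$ of this algebra. A connected group acts trivially on an \'etale algebra. Hence $F_{0,i}\otimes\Q_\ell\subset R\otimes\Q_\ell$. Both $F_{0,i}$ and $R\otimes\Q$ are rational subspaces of $R_i\otimes\Q$, so $F_{0,i}$ lies in $R\otimes\Q$, and indeed in its centre. This centre has only finitely many subfields. We may therefore assume that $F_{0,i}=F_0$ is independent of $i$.

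\emph{The endomorphism rings are bounded.}
For any bound $b$, the endomorphisms of Rosati norm at most $b$ of the fibres over $Y$ are parametrized by a finite unramified $Y$-scheme. Over a dense open subset of $Y$ this scheme is \'etale, and it is then the union of the sections given by elements of $R$. So for large $i$ every element of $R_i$ of Rosati norm at most $b$ belongs to $R$.

By Lemma~\ref{lem:rosati}, it follows that $R\otimes\Q$ contains $\prod_\theta\End^0(B_{0,i}^\theta)$ for large $i$. Consequently
\[
\Lie\G\subset\prod_\theta\End_{F_0\otimes\Q_\ell}V(A_{0,i}^\theta).
\]
Over $\Qlbar$ the right side is a product of copies of $\mathfrak{gl}_2$. By Lemma~\ref{lem:monodromy}, $\hh_i\otimes\Qlbar$ surjects onto the $\mathfrak{sl}_2$ in each of them.

The group $\G$ preserves the Weil pairing up to a scalar. On each $V(A^\theta_{0,i})$ this pairing comes from a polarization for which $F_0$ is self-adjoint. Thus an element of $\Lie\G$ has the same trace in every factor $\mathfrak{gl}_2$. It also normalizes $\hh_i$, so Lemma~\ref{lem:lie}(1) gives $\Lie\G\subset\Q_\ell+\hh_i$. By \eqref{eq:commutants}, we conclude that $R\otimes\Q=R_i\otimes\Q$.

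The fixed order $R$ is maximal outside a finite set $\mathcal P$ of rational primes. Since $R\subset R_i$, every $R_i$ with $i$ large is maximal outside the same set.

\emph{The trace fields are bounded.}
By Lemma~\ref{lem:twists}(2), the Galois group acts on $R_i$ by conjugation by elements $u_\theta\in F_i^\times$. These elements generate $F_i$ over $F_0$ and satisfy $u_\theta^2\in F_0$.

Let $\mathfrak l$ be a prime of $F_0$ not lying over $\mathcal P$. The completion $R_{i,\mathfrak l}$ is a matrix ring over $\OO_{F_0,\mathfrak l}$, so its normalizer is $F_{0,\mathfrak l}^\times R_{i,\mathfrak l}^\times$. Each $u_\theta$ lies in this normalizer, and hence $u_\theta^2$ has even valuation at $\mathfrak l$. Therefore $F_i/F_0$ is unramified outside $\mathcal P\cup\{2\}$.

The fields $F_i$ thus have degree $d$ and are unramified outside a fixed finite set of primes. By Hermite's theorem there are only finitely many such fields, which is a contradiction.
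\end{proof}

\end{document}
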